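# Minimum-entropy coupling in polylogarithmic time, with optimal accuracy exponents

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Given discrete distributions $p_1,\dots,p_m$, let OPT be the least entropy of a joint distribution with these marginals. Entropies are in nats. The notation $\tilde O$ hides powers of $\log(1/\varepsilon)$, and $S$ is the length of an explicitly listed input.

### Previous results

Computing OPT is NP-hard [KSS]. Compton, Katz, Qi, Greenewald and Kocaoglu [CKQGK] showed that the greedy coupling is within 0.53 bits of OPT for $m=2$, and within 1.22 bits in general. They asked how well the problem can be approximated.

Compton [Com] gave an additive approximation scheme for fixed $m$. The best known result is due to Wang [Wan], who achieves error $\varepsilon$ for all $m$ in time $2^{\tilde O(1/\varepsilon^2)}\mathrm{poly}(S)$. Wang also shows that the exponential time hypothesis (ETH) excludes time $2^{O(\varepsilon^{-1+\gamma})}\mathrm{poly}(S)$ for $\gamma>0$, even when $m=2$. So the optimal exponent of $1/\varepsilon$ was known only to lie between 1 and 2.

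All these algorithms read every probability. In applications such as perfectly secure steganography [SSKFS], the marginals are language models with exponentially large support. The coupling algorithms developed for that setting are heuristics [Sok]. I know of no earlier polynomial-time algorithm with even constant additive error for two general autoregressive distributions.

### New results

A *prefix oracle* for a distribution on $\{0,1\}^L$ returns the probability of any given prefix, exactly, as a rational number of at most $b$ bits. Autoregressive models and Bayesian networks provide such oracles. Put
$$T=2^{\tilde O(\min\{m/\varepsilon,\;1/\varepsilon^2\})}.$$

**Theorem 1.** Let $p_1,\dots,p_m$ be given by prefix oracles, and let $0<\varepsilon<1/2$. In expected time $T\cdot\mathrm{poly}(m,L,b)$, a randomized algorithm builds a data structure of size $\mathrm{poly}(m,L,1/\varepsilon)$. Together with the oracles, it defines a random vector $(X_1,\dots,X_m)$ with these properties.

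1. Each $X_i$ has law exactly $p_i$, for every outcome of the preprocessing.
2. With probability at least $1-\varepsilon$ over the preprocessing, $H(X_1,\dots,X_m)\le \mathrm{OPT}+\varepsilon$ and the algorithm reports OPT to within $\varepsilon$.
3. The vector can be sampled exactly in expected time $\mathrm{poly}(m,L,b,1/\varepsilon)$, unconditionally or given any one coordinate.

If some marginal is promised to have all probabilities at most $c\varepsilon^5$, for an absolute constant $c>0$, then $T$ can be replaced by $\mathrm{poly}(1/\varepsilon)$. For explicitly listed marginals, a deterministic algorithm lists a coupling of entropy at most $\mathrm{OPT}+\varepsilon$ in time $T\cdot\mathrm{poly}(S)$.

**Theorem 2.** Under ETH, there is a constant $C$ such that no algorithm estimates OPT to within $\varepsilon$ in time $2^{\varepsilon^{-2}/\log^C(1/\varepsilon)}\,\mathrm{poly}(S)$.

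Combined with Wang's lower bound, these theorems give the following picture.

| | Previously | Now |
|---|---|---|
| Dependence on the number $2^L$ of outcomes | polynomial | polylogarithmic, given prefix oracles |
| Exponent of $1/\varepsilon$, fixed $m\ge2$ (ETH) | between 1 and 2 | exactly 1 |
| Exponent of $1/\varepsilon$, unrestricted $m$ (ETH) | between 1 and 2 | exactly 2 |

For $m=2$, Theorem 1 gives a polynomial-time encoder from any autoregressive message source to any autoregressive cover distribution. The output has exactly the cover law. The mutual information is within $\varepsilon$ of the maximum for the whole message. The polynomials are large, and I make no claim about practical speed.

### Borrowed ideas

Lemma 1 combines the profile integral [CKQGK, SY] with binary expansions as in [KY]. Floating-point grids appear in [Com]. Cutting at a light scale and rounding multiplicities have counterparts in [Wan]. Placing missing atoms inside larger ones appears in [KK, Wan]. Section 3 uses arithmetic coding and hashing, in the spirit of [TVZ].

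## 2. An algorithm for histograms

A *histogram* is a finite multiset of positive numbers, called atoms. It is stored as a list of sizes with multiplicities **in binary**. For a histogram $q$, write
$$|q|=\sum_z q_z,\qquad H(q)=\sum_z q_z\ln(1/q_z),\qquad \Phi_q(t)=\sum_z\min(q_z,t).$$

We say that $q$ *refines* $p$ if the atoms of $q$ can be partitioned into groups whose sums are the atoms of $p$. Then OPT is the least entropy of a common refinement. We use this definition whenever the $p_i$ have a common mass at most 1. By concavity, the optimum is attained at a vertex of the coupling polytope. So some optimum has at most $N$ atoms, where $N$ is the total number of input atoms.

A refinement is described by a *plan*: a list of operations "replace each of $c$ atoms of size $a$ by this histogram of mass $a$". Number the atoms of each size consecutively. Each operation removes the last $c$ atoms of size $a$ and appends their children in order. Integer arithmetic then finds the parent of a numbered atom, or samples a child in proportion to its mass, in polynomial time.

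**Proposition 3.** Given histograms of mass 1 with dyadic rational sizes, one can compute a common refinement of entropy at most $\mathrm{OPT}+\varepsilon$, deterministically, in time $T$ times a polynomial in the input length. The plans have size polynomial in the input length and $1/\varepsilon$. If one histogram has all atoms at most $c\varepsilon^5$, then $T$ can be replaced by $\mathrm{poly}(1/\varepsilon)$.

We fix $K=2^k\ge16$ and obtain error $O(k^2/K)$. Hence $K=O(\varepsilon^{-1}\log^2(1/\varepsilon))$ suffices.

### 2.1 Completing a partial refinement

**Lemma 1.** Let $r_1,\dots,r_m$ be dyadic histograms of equal mass at most 1. In polynomial time one can find a common refinement $w$ of their binary expansions, consisting of powers of two, such that
$$H(w)\le\int_0^1\max_i\Phi_{r_i}(2t)\,\frac{dt}{t}.$$

*Proof.* Replace each atom $a$ by the powers of two in its binary expansion. Those that are at most $t$ sum to at most $\min(a,2t)$.

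Process $s=1,\frac12,\frac14,\dots$ in turn. Move to $w$ as many atoms of size $s$ as all marginals have in common, and halve the remaining atoms of size $s$. Since the masses are equal, the process ends at the smallest power present.

At step $s$, some marginal has nothing to halve. The mass remaining after that step is therefore the mass of that marginal's original powers below $s$. Hence the atoms of $w$ of size at most $t$ have mass at most $\max_i\Phi_{r_i}(2t)$. The integral of their mass against $dt/t$ is $H(w)$. ∎

Suppose $|q|\le1$, and write each atom as $q_z=q'_z+e_z$ with $q'_z,e_z\ge0$. Put $\rho=|e|$. By Jensen's inequality, $H(q')+H(e)\le H(q)+\rho\ln(1/\rho)+\rho$. Also $\int_0^1\Phi_e(4t)\,dt/t=H(e)+\rho(1+\ln4)$. Thus
$$H(q')+\int_0^1\Phi_e(4t)\frac{dt}{t}\le H(q)+\rho\ln(1/\rho)+4\rho.\tag{1}$$

### 2.2 An exact local integer program

Choose a power of two $\tau\le1/(KN)$ that divides all input sizes. Let $G$ be the set of multiples of $\tau$ in $(0,1]$ with at most $k$ significant bits. Equivalently, the odd part of $a/\tau$ is less than $K$. Each half-open interval of ratio 2 contains at most $K/2$ points of $G$.

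Split each input atom into its *head*, formed by its leading $k$ bits, and the binary expansion of the remaining *tail*. Call the resulting $G$-valued histograms $\hat p_i$.

**Lemma 2.** The $\hat p_i$ have a $G$-valued common refinement of entropy at most $\mathrm{OPT}+O(k/K)$.

*Proof.* Take an optimal $q$ with at most $N$ atoms. Round $(1-2/K)q_z$ down to $q'_z\in G\cup\{0\}$, and put $e=q-q'$. Then $\rho\le5/K$.

The head of an input atom $a$ is at least $(1-2/K)a$, so it holds all the $q'_z$ assigned to $a$. The free space in the head and the tail are two multiples of $\tau$. Their sum equals the sum of the corresponding $e_z$. The histogram $r_i$ of all these numbers therefore satisfies $\Phi_{r_i}(2t)\le\Phi_e(4t)$. Apply Lemma 1 and (1). ∎

A *local split* replaces $a$ by $b$ and $c$, where $a=b+c$, all three lie in $G$, and $b,c\ge a/K$.

**Lemma 3.** Every $G$-valued refinement of a $G$-valued histogram can be obtained by local splits.

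*Proof.* Let $a\in G$ be a sum of at least two elements of $G$. By induction, it suffices to find two summands whose merger reverses a local split. Work in units of $\tau$, and write $a=u2^v$ with $u<K$ odd.

If all summands are divisible by $2^v$, any two will do.

Otherwise, let $w<v$ be the least 2-adic valuation of a summand. By parity, at least two summands attain it, say $u_12^w$ and $u_22^w$ with $u_1,u_2<K$ odd. Their sum is $\frac{u_1+u_2}{2}2^{w+1}$. It lies in $G$ and is at most $K$ times either summand. ∎

View histograms as count vectors. Let $A$ have one column $\mathbf e_b+\mathbf e_c-\mathbf e_a$ for each local split. For $G$-valued histograms,
$$q\text{ refines }p\iff q=p+Ax\ \text{ for some integer vector }x\ge0.\tag{2}$$
For the reverse implication, perform the splits in decreasing order of parent size. All atoms of a size are then produced before any is consumed.

A split involving $s$ is determined, up to two choices, by one other participant, which lies in $[s/K,sK]$. So every row of $A$ has $\ell_1$-norm at most $2K(2k+1)\le D:=6kK$.

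### 2.3 Small atoms

Put $\theta=K^{-3}$.

**Lemma 4.** Suppose dyadic histograms have a common mass $M\le1$ and all their atoms are at most $\theta$. A common refinement of entropy at most $\mathrm{OPT}+O(k^2/K)$ can be found in time polynomial in $K$ and the input length.

*Proof.* Form $G$ and the $\hat p_i$ for this instance. On the sizes at most $\theta$, solve the linear program
$$\min\sum_s y_s\,s\ln(1/s)\quad\text{subject to}\quad y=\hat p_i+Ax_i\ \ (1\le i\le m),\qquad y,x_i\ge0.$$
Computing the logarithms to precision $1/K$ suffices. By Lemma 2 and (2), the value is at most $\mathrm{OPT}+O(k/K)$.

*Rounding.* Let $Y=\lfloor y\rfloor+2D\mathbf 1$. Since $\sum_{s\le\theta}s\le K\theta$ and $\sum_{s\le\theta}s\ln(1/s)=O(kK\theta)$,
$$\mu:=|Y|-M\le 12k/K,\qquad H(Y)\le\mathrm{OPT}+O(k^2/K).$$

The vector $\hat p_i+D\mathbf1+A\lfloor x_i\rfloor$ lies between $0$ and $Y$. So the splits $\lfloor x_i\rfloor$ can be performed, in decreasing order, starting from $\hat p_i+D\mathbf1$. Perform them instead from $\hat p_i$, skipping any split whose parent is unavailable. This run remains coordinatewise below the first. It yields a refinement $z_i\le Y$ of $\hat p_i$. Regard $z_i$ as a subset of the atoms of $Y$, with complement of mass $\mu$.

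*Restoring agreement.* Let $W$ consist of the largest atoms of $Y$, taken until their mass reaches $3\mu$ or $Y$ is exhausted. Then $|W|\le3\mu+\theta$.

The atoms of $Y\setminus W$ missing from $z_i$ have mass at most $\mu$. If there are any, the atoms of $z_i\cap W$ have mass at least $2\mu$. Use the latter as bins, and pack the missing atoms greedily in decreasing order. Every bin is at least as large as every missing atom. So if an atom fitted nowhere, every bin would be more than half full, which is impossible.

Each marginal now contains $Y\setminus W$. Its leftover $r_i$ satisfies $\Phi_{r_i}\le\Phi_W$. Lemma 1 completes the refinement at cost at most $H(W)+2|W|$. The total entropy is at most $H(Y)+2|W|$.

All steps can be done in batches. In the packing step, group the bins by free space. For each size, fill successive bins with as many copies as fit. This creates at most two new groups per size. ∎

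### 2.4 Cutting at a light scale

For a power of two $\sigma\le\theta$, *chopping* replaces each atom $a$ by $\lfloor a/\sigma\rfloor$ copies of $\sigma$ and a remainder. Elements of $G$ that are at least $K\sigma$ are multiples of $\sigma$.

**Lemma 5.** Let $q$ be a $G$-valued common refinement of the $\hat p_i$ whose atoms in $(\sigma/K,K\sigma)$ have mass at most $2/K$. Let $g$ consist of its atoms of size at least $K\sigma$. Obtain $b_i$ by chopping $\hat p_i$ and deleting $|g|/\sigma$ copies of $\sigma$. Then
$$H(g)+\mathrm{OPT}(b_1,\dots,b_m)\le H(q)+O(k/K).$$

*Proof.* Removing $g$ from the atoms of $\hat p_i$ and chopping what remains gives exactly $b_i$. Call the resulting atoms blocks.

Within each atom of $\hat p_i$, arrange the blocks in a row, with the short block last. Lay its $q$-atoms of size at most $\sigma/K$ consecutively along this row. Assign each to the block in which it starts. After multiplication by $1-1/K$, they fit in their blocks. These shrunken atoms form $q'$.

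Let $e$ consist of the shaved parts and the atoms of $q$ in $(\sigma/K,K\sigma)$. Then $\rho=|e|\le3/K$. Let $r_i$ be the histogram of free spaces in the blocks.

If a block is the only block of its parent, its free space is a sum of atoms of $e$. There are at most $2/\sigma$ other blocks. Hence
$$\Phi_{r_i}(2t)\le\min\{\rho,\ \Phi_e(2t)+4t/\sigma\}.$$
For $t\ge K\sigma$ we have $\Phi_e(2t)=\rho$. So the bound in Lemma 1 exceeds $\int_0^1\Phi_e(2t)\,dt/t$ by at most
$$\int_0^{K\sigma}\min(\rho,4t/\sigma)\frac{dt}{t}=\rho+\rho\ln(4K/\rho)=O(k/K).$$
Apply (1) to $q\setminus g$. ∎

### 2.5 Proof of Proposition 3

Let $q$ be the refinement in Lemma 2. Each algorithm below returns its best candidate.

**One marginal has all atoms at most $K^{-4}$.** Then so does $q$. Chop with $\sigma=\theta$ and apply Lemma 4. Lemma 5, with $g$ empty, gives the guarantee. For a suitable constant $c$ we have $c\varepsilon^5\le K^{-4}$.

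**Time $2^{\tilde O(m/\varepsilon)}$.** For each $i$, enumerate the histograms reachable from $\hat p_i$ by local splits with parent larger than $\theta$. These splits change only the counts of sizes above $K^{-4}$. There are $O(kK)$ such sizes, each with count at most $K^4$. A graph search therefore finds all $2^{O(k^2K)}$ possibilities, by paths of length at most $K^4$.

For every $m$-tuple that agrees above $\theta$, keep the common large atoms and apply Lemma 4 to the rest. One tuple is the intermediate state reached when $q$ is produced by splits in decreasing order. It gives error $O(k^2/K)$. There are $2^{O(mk^2K)}$ tuples.

**Time $2^{\tilde O(1/\varepsilon^2)}$.** Take $\tau\le K^{-2K-1}$. For one of the $K$ values $\sigma=K^{-3},K^{-5},\dots,K^{-2K-1}$, the atoms of $q$ in $(\sigma/K,K\sigma)$ have mass at most $1/K$.

Round the multiplicity of each size at least $K\sigma$ down to $3k$ significant bits, and chop the surplus atoms. Their mass is at most $2/K^3$, so this costs $O(k/K^2)$ entropy. Lemma 5 applies to the result.

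There are $d=O(kK^2)$ grid sizes at least $\sigma$. Each rounded multiplicity has $K^{O(1)}$ possible values. We can therefore enumerate all $2^{O(k^2K^2)}$ pairs $(\sigma,g)$.

For each pair and each $i$, test whether $g$, padded with copies of $\sigma$, refines the atoms of $\hat p_i$ of size at least $K\sigma$. By (2), this is a system $Ax=f$ in nonnegative integers. It has $d$ rows, entries of absolute value at most 2, and $\|f\|_\infty\le1/\sigma$. Eisenbrand and Weismantel [EW] solve such systems in time $(2d)^{O(d)}\|f\|_\infty^2=2^{O(k^2K^2)}$.

If all $m$ tests pass, then $g\cup b_i$ refines $\hat p_i$ for every $i$, and we apply Lemma 4 to the $b_i$. Lemma 5 gives the guarantee. ∎

## 3. From prefix oracles to histograms

We need to number the strings of each probability level without counting them.

**Lemma 6.** Let $p$ have a prefix oracle, and let $\delta\le1/8$ be a power of two. In expected time $\mathrm{poly}(L,b,1/\delta)$ one can construct

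- a dyadic histogram $\tilde p$ of mass 1 with $O(2^L/\delta)$ atoms, and
- a partial injection $\psi$ from its numbered atoms to $\{0,1\}^L$.

Both have descriptions of size $\mathrm{poly}(L,1/\delta)$. The maps $\psi$ and $\psi^{-1}$, including membership in their domains, are computable in time $\mathrm{poly}(L,b,1/\delta)$. Always $\tilde p(\lambda)\le(1-\delta)p(\psi(\lambda))$ on the domain of $\psi$. With probability at least $1-\delta$, the mass $\rho$ outside that domain is at most $4\delta$.

*Proof.* For each $x$ with $p(x)\ge\delta2^{-L}$, round $(1-\delta)p(x)$ down to $1+\log_2(1/\delta)$ significant bits. Call the result $a(x)$. Then
$$1-3\delta\le\sum_xa(x)\le1-\delta.$$
The values $a(x)$ belong to a known list of $J=\mathrm{poly}(L,1/\delta)$ numbers, all at least $\delta2^{-L-1}$.

Fix a value $a$ in this list, and choose $r$ with $2^{-r}\le a<2^{1-r}$. The lexicographic distribution function assigns each $x$ a half-open interval of length $p(x)$. If $a(x)=a$, this interval contains a multiple of $2^{-r}$. The first such multiple is the $r$-bit *code* of $x$. Encoding, decoding, and testing whether a string is a code each take $O(L)$ oracle calls.

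Apply a uniformly random affine bijection of $\mathbb F_2^r$ to the codes. Divide $\mathbb F_2^r$ into consecutive blocks of size $\min(B,2^r)$, where $B$ is the least power of two exceeding $(4J/\delta^2)^2$. Let $c_j$ count the codes in block $j$. Any one block can be enumerated in polynomial time.

Compute $c_1$, and create $c_1$ atoms of size $a$ for every block. The map $\psi$ sends the $t$-th atom of a block to the string with the $t$-th code in that block, if there is one.

If there is only one block, this matching is perfect. Otherwise, note that distinct codes are sent to a uniformly random pair of distinct points. So the $c_j$ have a common mean and variance at most $B$. Give each code weight $a$. The expected weight of unmatched atoms and codes is
$$a\sum_j\mathbb E|c_j-c_1|\le a\,\frac{2^r}{B}\,2\sqrt B\le\frac4{\sqrt B}.$$

Sum over the $J$ values. By Markov's inequality, the total unmatched weight is at most $\delta$ with probability at least $1-\delta$. The created atoms then have mass at most 1, and the matched ones have mass at least $1-4\delta$.

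Add one unmatched atom to bring the mass to 1. If the created mass exceeds 1, use a single unmatched atom of mass 1 instead. ∎

### Proof of Theorem 1

Couple $\Lambda\sim\tilde p$ with $X\sim p$ as follows. Put $r(x)=p(x)-\tilde p(\psi^{-1}(x))$, where the second term is zero if undefined. Then $r(x)\ge\delta p(x)$ and $\sum_xr(x)=\rho\ge\delta$. If $\Lambda$ is matched, set $X=\psi(\Lambda)$. Otherwise draw $X$ from $r/\rho$. The law of $X$ is exactly $p$.

Both conditional laws can be sampled without knowing $\rho$.

- To draw from $r/\rho$, repeatedly draw $x\sim p$ and accept with probability $r(x)/p(x)$.
- Given $X=x$, return $\psi^{-1}(x)$ with probability $1-r(x)/p(x)$. Otherwise draw from $\tilde p$ until an unmatched atom appears.

Each loop takes at most $1/\delta$ trials in expectation.

When $\rho\le4\delta$, Fano's inequality bounds both $H(X\mid\Lambda)$ and $H(\Lambda\mid X)$ by
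$$\zeta=O\big(\delta(L+\log(1/\delta))\big).$$

Do this for every marginal, with $1/\delta=\mathrm{poly}(m,L,1/\varepsilon)$ chosen so that $m\delta\le\varepsilon$, $m\zeta\le\varepsilon/4$ and $4\delta\le K^{-4}$. Apply Proposition 3 to the $\tilde p_i$ with accuracy $\varepsilon/2$, obtaining $q$. To sample, draw an atom $Z\sim q$, follow plan $i$ up to its ancestor $\Lambda_i$, and draw the $X_i$ independently given the $\Lambda_i$. This proves property 1.

With probability at least $1-\varepsilon$, all $m$ applications of Lemma 6 succeed. Passing an optimal coupling of the $p_i$ through the reverse channels then shows that $\mathrm{OPT}(\tilde p_1,\dots,\tilde p_m)\le\mathrm{OPT}+m\zeta$. Therefore
$$\mathrm{OPT}\le H(X_1,\dots,X_m)\le H(q)+m\zeta\le\mathrm{OPT}+\varepsilon.$$
Reporting $H(q)$ to precision $\varepsilon/4$ proves property 2.

Given $X_i=x$, sample $\Lambda_i$. Descend plan $i$, choosing children in proportion to mass, to obtain $Z$. Then generate the other coordinates. This proves property 3.

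If $p_i$ has all probabilities at most $K^{-4}$, then so does $\tilde p_i$ on success. We may then use the first algorithm of Section 2.5, which returns a valid refinement in any case.

For explicit inputs, replace Lemma 6 by deterministic rounding. Round each probability down to a multiple of a power of two of size $1/\mathrm{poly}(S/\varepsilon)$, and collect the remainders in one dummy atom per marginal. The same use of Fano's inequality shows that OPT increases by at most $\varepsilon/4$.

Taking each $\tau$ as large as permitted, the computed refinement has at most $T\cdot\mathrm{poly}(S)$ atoms, so it can be listed. Delete the atoms that lie in any dummy, and couple the leftovers of the original marginals greedily. This adds at most $S$ atoms of total mass $1/\mathrm{poly}(S/\varepsilon)$, and hence at most $\varepsilon/4$ entropy. ∎

## 4. The lower bound

Notation in this section is independent of Sections 2 and 3.

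We use Dinur's quasilinear PCP theorem [Din], followed by the linear-size reductions of [PY]. Together they give constants $\Delta,\alpha>0$ and a polynomial-time map with the following property. A 3-CNF formula with $s$ clauses is sent to an integer $\kappa$ and a graph of maximum degree $\Delta$ on $V\le s(\log s)^{O(1)}$ vertices. The minimum vertex cover size, written vc, is at most $\kappa$ if the formula is satisfiable. Otherwise it is at least $\kappa+\alpha V$. ETH excludes deciding satisfiability in time $2^{o(s)}$ [IPZ].

Put
$$n=\lceil\sqrt V\rceil,\qquad h=\lceil\log_{3/2}n\rceil,\qquad\omega=\frac1{n^2h^3}.$$

**Proposition 4.** In time $2^{O(n)}$ one can list a histogram $p_0$ and a histogram $p_e$ for each edge $e$, all of the same mass $\Theta(n)$, such that
$$\min_q H(q)-H(p_0)=\big(\mathrm{vc}\pm o(n^2)\big)\,\omega\ln n,$$
where $q$ ranges over their common refinements.

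This implies Theorem 2. Normalizing divides the entropy difference by the total mass, so accuracy $\varepsilon=\Theta(1/(n\log^2n))$ distinguishes the two cases. An algorithm with the running time in Theorem 2 would decide satisfiability in time $2^{O(n^2\log^{4-C}n)+O(n)}\mathrm{poly}(s)$. For large $C$ this is $2^{o(s)}$.

The construction stores up to $n$ vertices at each of $\Theta(n)$ probability scales. An edge marginal makes one binary choice among its largest atoms. Two chains of packing constraints carry that choice down to the scales of the two endpoints. At the chosen endpoint, some atoms must be shaved slightly.

### 4.1 Construction

Fix a small rational constant $\beta>0$, and put $\delta=\beta^2$ and $\eta=\beta^3$. Constants in $O(\cdot)$ do not depend on $\beta$ unless indicated. We choose $\beta$ small relative to these constants, and then let $n\to\infty$.

**Levels.** Level $\ell\in\{0,\dots,3n\}$ has unit $u_\ell=(2/9)^\ell$. Using a $(\Delta+1)$-colouring, assign distinct pairs $(\ell_v,j_v)$ to the vertices, with $n<\ell_v\le3n$ and $1\le j_v\le n$. Do this so that adjacent vertices have different levels.

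For a target level $L>n$, define $N_0=1$ and $N_{\ell+1}=3r_\ell N_\ell$ for $\ell<L$, where
$$r_\ell=\begin{cases}2&\text{if }\ell<L-h\text{ and }N_\ell u_\ell<1,\\1&\text{otherwise.}\end{cases}$$
Each step multiplies $N_\ell u_\ell$ by $2r_\ell/3$. Thus $N_\ell u_\ell\in[2/3,4/3]$ for $\ell\le L-h$, after which it decreases to $N_Lu_L=\Theta(1/n)$. No three consecutive $r_\ell$ equal 2.

For a vertex $v$ at level $L$, put $\xi_v=\omega/N_L=\Theta(u_L/(nh^3))$.

**Items.** The atoms of $p_0$ are called *items*. Each has a level $\ell$, a class $c$ and a variant $t\in\{0,1\}$. Its size is $u_\ell(1+10^c\beta+\text{offset})$, according to this table.

| Item | Class | Offset |
|---|---|---|
| $P_v^t$ | $0$ | $3t\delta+j_v\delta/(2n)+t\xi_v/u_\ell$ |
| $Q_v^t$ | $1$ | $3t\delta+j_v\delta/(2n)$ |
| $X_a^t$, $1\le a\le4$ | $1+a$ | $3t\delta$ |
| $Y_a^t$, $1\le a\le4$ | $5+a$ | $2t\delta$ |
| $R_g^t$, $g=1,2$ | $9+g$ | $t\delta$ |

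Every level has $\lceil3/u_\ell\rceil$ copies of each $X$, $Y$ and $R$ item. Each vertex $v$ has $N_L$ copies of each of $P_v^0,P_v^1,Q_v^0,Q_v^1$ at its level $L$. The total mass is $\Theta(n)$.

**Bins.** The atoms of $p_e$ are called *bins*. For $e=vw$ we build two *ladders*. Rails 1 and 2 form the ladder to $v$ and use $R_1$. Rails 3 and 4 form the ladder to $w$ and use $R_2$. Rail $a$ uses $X_a$ and $Y_a$, with one exception: at level 0, rails 3 and 4 use $X_1$ and $X_2$, respectively.

We describe the ladder to $v$, with $L=\ell_v$. The other is analogous. At each level $\ell<L$, each rail has $N_\ell$ *gates* and $r_\ell N_\ell$ *links*. Each of these bins has two intended contents, shown below. A prime denotes level $\ell+1$.

| Bin | Loaded content | Idle content |
|---|---|---|
| Gate, $r_\ell=1$ | $X^1,R^0,Y^0$ | $X^0,R^1,Y^1$ |
| Gate, $r_\ell=2$ | $X^1,R^1,Y^0,Y^0$ | $X^0,R^0,Y^1,Y^1$ |
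| Link | $Y^1$ and three ${X'}^0$ | $Y^0$ and three ${X'}^1$ |

In the links of level $L-1$, replace $X'$ by $P_v$ on the first rail and by $Q_v$ on the second.

The size of a bin is the sum of its idle content. The loaded content has the same sum, except in the last links of the first rail, where it leaves $3\xi_v$ free.

At level $L$, the ladder has $N_L$ *terminal* bins of size
$$P_v^0+Q_v^1=P_v^1+Q_v^0-\xi_v.$$

There are two intended packings. To *choose $v$*, load rails 1 and 4, and leave rails 2 and 3 idle. Shave $\xi_v$ from every $P_v^1$, and put the shavings in the last links of rail 1. The terminals of $v$ receive the shaved $P_v^1$ and $Q_v^0$. Those of $w$ receive $P_w^0$ and $Q_w^1$. Choosing $w$ is symmetric.

Both choices fill these bins exactly and use the same multiset of items. Give every unused item a *private* bin of its own size and level. This completes $p_e$.

### 4.2 Upper bound in Proposition 4

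Take a minimum vertex cover, and shave all copies of $P_v^1$ for each $v$ in it. The result refines $p_0$ and every $p_e$. Each vertex adds at most
$$\omega\big(1+\ln(P_v^1/\xi_v)\big)=(1+o(1))\,\omega\ln n$$
to the entropy.

### 4.3 Lower bound in Proposition 4

Let $q$ be optimal, and call its atoms *pieces*. A piece $z$ comes from an item $a(z)$ and inherits its level, class and variant. By Section 4.2,
$$Z:=H(q)-H(p_0)=\sum_z z\ln\frac{a(z)}z=O(\log^{-2}n).$$

Call $z$ *good* if $z\ge(1-\eta)a(z)$, and *junk* otherwise. Let $J_\ell$ be the mass of junk pieces with level at most $\ell$ and size at most $5u_\ell$. A junk piece is counted for $O(1+\ln(a(z)/z))$ values of $\ell$, and it has $\ln(a(z)/z)\ge\eta$. Therefore
$$\sum_\ell J_\ell=O(Z/\eta).\tag{3}$$

Fix an edge and the packing of $q$ into its bins. Call the positions in a bin's intended content its *slots*. Each slot has a level and a class, independent of the choice. For each level and class, there are as many slots as items.

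#### Step 1: mass balance

For a bin $b$ of level $\ell$, let $m_b=(Y^0+Y^1)/2$ if $b$ is a link. Otherwise let $m_b$ be its size. Let $d_b$ be $m_b$ minus the mass of good level-$\ell$ pieces in $b$. Let $B_\ell$ be the mass of pieces of level greater than $\ell$ lying in bins of level less than $\ell$. We claim that
$$B_\ell+\sum_{b\text{ of level }\ell}d_b\le J_\ell.\tag{4}$$

Let $U$ be the mass of pieces of level greater than $\ell$ in bins of level at most $\ell$. Let $U'$ be the mass of pieces of level at most $\ell$ in bins of level greater than $\ell$. The difference $U-U'$ does not depend on the packing. In an intended packing, half the links of each ladder at each level are loaded. Hence $U-U'=\sum_b(\mathrm{size}(b)-m_b)$, summed over level $\ell$.

Bins of level $\ell$ have size at most $4.1u_\ell$, so they cannot hold a good piece of an earlier level. Their contents consist of good level-$\ell$ pieces, mass $U-B_\ell$ from later levels, and some mass $U''$ of junk of level at most $\ell$.

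The left side of (4) therefore equals $U'+U''$. These two masses are disjoint, and both are counted in $J_\ell$. This proves (4).

#### Step 2: most bins contain the intended classes

No level-$\ell$ bin holds more good level-$\ell$ pieces than it has slots of that level. Assign each such bin to the first case that applies.

- **Deficient:** it holds fewer good level-$\ell$ pieces than it has slots of that level. Then $d_b\ge u_\ell/2$.
- **Short:** it is a link with fewer than three good pieces of level $\ell+1$. Then $d_b\ge-O(\beta)u_\ell$.
- **Mismatched:** its good level-$\ell$ pieces do not have the intended multiset of classes. Then $d_b\ge\beta u_\ell/2$.
- **Correct:** otherwise. Then $d_b\ge0$ for a non-link. For a link, $d_b\ge\delta u_\ell$ if it holds $Y^0$, and $d_b\ge-\delta u_\ell$ if it holds $Y^1$.

To justify the mismatched case, note that a sum of at most four powers of ten determines its summands. Offsets and shaving affect sizes by only $O(\delta)u_\ell$. Since a non-link cannot overflow, its sum of $10^c$ must be smaller than intended. In a link, a higher class in the $Y$ slot adds at least $9\cdot10^6\beta u_\ell$. The three small pieces, of intended class at most 5, cannot compensate. So the class must be lower than intended.

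Let $E$ and $E'$ count the deficient and short bins at level $\ell$. All but $J_{\ell+1}/u_{\ell+1}$ items of level $\ell+1$ have a good piece. A non-deficient level-$\ell$ bin holds at most three of these pieces if it is a link, and none otherwise. A deficient bin holds at most 20. Bins of earlier levels hold at most $2B_\ell/u_{\ell+1}$ in total. Comparing the numbers of items and slots of level $\ell+1$ gives
$$u_\ell E'=O(u_\ell E+B_\ell+J_{\ell+1}).$$

Let $F_\ell$ be $u_\ell$ times the number of incorrect level-$\ell$ bins. Among the correct links of level $\ell$, take the number holding $Y^1$ minus the number holding $Y^0$, and let $I_\ell$ be $u_\ell$ times this difference.

Insert the four bounds into (4). For small $\beta$, the estimate on $E'$ absorbs the contribution of the short links. We obtain
$$\tfrac\beta2F_\ell\le J_\ell+J_{\ell+1}+\delta I_\ell.\tag{5}$$

Call a bin *proper* if it is correct and, in the case of a link, its three small pieces also have the intended classes.

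In a correct link, the sum of $10^c$ over the small pieces cannot exceed its intended value. The total of $10^c$ over all level-$(\ell+1)$ items equals the total over their slots. Correct bins of level $\ell+1$ attain their intended sums for that level. Incorrect bins contain only $O((F_\ell+F_{\ell+1})/u_\ell)$ of these slots, and equally many items lie outside the slots of correct bins. Consequently,
$$\#\{\text{improper bins of level }\ell\}=O\big((F_\ell+F_{\ell+1})/u_\ell\big).\tag{6}$$

#### Step 3: propagation along a rail

Fix a ladder with target level $L$. Put $e_\ell=(F_\ell+F_{\ell+1})/(N_\ell u_\ell)$ for $\ell<L$. For one of its rails, define:

- $x_\ell$, the fraction of its level-$\ell$ gates that are proper and hold $X^1$;
- $y_\ell$, the fraction of its level-$\ell$ links that are proper and hold $Y^1$;
- $x_L$, the fraction of terminals that are proper and hold variant 1 in this rail's class, $P$ or $Q$.

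Use primes for the other rail of the ladder. The following facts hold in proper bins. Each violation would overflow the bin by $\Omega(\delta)$ in units of its level, whereas shaving saves only $O(\eta)$.

1. The private bin of a variant-0 item holds variant 0.
2. A gate holding $X^1$ holds no $Y^1$. If $r_\ell=1$, it also holds $R^0$.
3. A link holding $Y^1$ has variant 0 in all three small slots.
4. A terminal does not hold variant 1 in both slots.

By fact 1, the ladders can use only their allotted number of variant-0 items of each class and level, plus one for each incorrect private bin.

A rail is allotted $r_\ell N_\ell$ copies of $Y^0$. By fact 2, its gates use at least $x_\ell r_\ell N_\ell$ of them. Apart from the errors counted in (6), at least that many links must therefore hold $Y^1$. Apply the same count to the small slots, using fact 3, and to the $N_\ell$ copies of $R^0$. This gives
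$$y_\ell\ge x_\ell-O(e_\ell),\qquad x_{\ell+1}\ge y_\ell-O(e_\ell),\tag{7}$$
$$x_\ell+x'_\ell\le1+O(e_\ell)\ \text{ if }r_\ell=1,\qquad x_L+x'_L\le1.\tag{8}$$
The last inequality is fact 4.

#### Step 4: an error bound common to all edges

For $\ell<L$, some $t\in\{\ell+1,\ell+2,\ell+3\}$ has $r_t=1$ or $t=L$. By (7) and (8),
$$y_\ell+y'_\ell\le1+O\big((F_\ell+\dots+F_{\ell+4})/(N_\ell u_\ell)\big).$$
Summing over the ladders and using (6), we get $I_\ell\le O(F_\ell+\dots+F_{\ell+4})$. Since $\delta=\beta^2$, inequality (5) becomes
$$F_\ell\le\tfrac2\beta(J_\ell+J_{\ell+1})+O(\beta)(F_\ell+\dots+F_{\ell+4}).$$

Multiply by $2^{i-\ell}$ and sum over $\ell\ge i$. For small $\beta$, the last term is at most half the left side. Hence
$$F_i\le\hat J_i:=\frac{12}\beta\sum_{\ell\ge i}2^{i-\ell}J_\ell.\tag{9}$$

The numbers $\hat J_i$ **do not depend on the edge**. By (3), their sum is $O_\beta(\log^{-2}n)$.

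Call a target level $L$ *bad* if
$$\sum_{i=L-h}^{L}\hat J_i>\frac1{n\sqrt{\log n}}.$$
There are $O_\beta(n/\sqrt{\log n})$ bad levels. They contain $o(n^2)$ vertices.

#### Step 5: every other edge pays at an endpoint

Suppose neither endpoint of the edge is at a bad level. By (9) and the bounds on $N_\ell u_\ell$, both ladders satisfy $\sum_{\ell<L}e_\ell=o(1)$. This holds uniformly over such edges.

Also $F_0,F_1=o(1)$. Since $F_0/u_0$ and $F_1/u_1$ are integers, both vanish for large $n$. So all level-0 bins are proper. Only one $X_1^0$ is available to the level-0 gates of rails 1 and 3, and one of those gates must hold $X_1^1$.

Say this happens on rail 1, leading to $v$. Then $x_0=1$, and (7) gives $y_{L-1}=1-o(1)$.

Write $N=N_L$ and $\xi=\xi_v$. Let $f(\theta)$ count the items of size greater than $\theta$ that have a good piece of size at most $\theta$. For $0<t<\xi$, put
$$\theta=P_v^1-t,\qquad\theta'=Q_v^0-(\xi-t).$$
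Their sum is the size of a terminal.

All but $o(N)$ level-$L$ items of classes $P$ and $Q$ have a good piece in a proper bin, in a slot of their own class.

The number of class-$P$ items of this level larger than $\theta$ exceeds the number of corresponding private bins larger than $\theta$ by $N$. By fact 3, the proper links hold only $o(N)$ class-$P$ good pieces larger than $\theta$. So at least $N-o(N)-f(\theta)$ proper terminals hold such a piece.

For class $Q$ and threshold $\theta'$, the excess is $2N$, and the links have only $N$ slots. So at least $N-o(N)-f(\theta')$ proper terminals hold a class-$Q$ piece larger than $\theta'$.

No terminal can do both, and there are $N$ terminals. Thus $f(\theta)+f(\theta')\ge(1-o(1))N$. Integrating over $t$ gives
$$\int_{W_v}f\ge(1-o(1))\,\omega,\qquad W_v=(P_v^1-\xi_v,P_v^1)\cup(Q_v^0-\xi_v,Q_v^0).\tag{10}$$

The vertices satisfying (10), together with those at bad levels, form a vertex cover. So at least $\mathrm{vc}-o(n^2)$ vertices satisfy (10).

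#### Step 6: converting shaving into entropy

Let an item $a$ of level $\ell$ have a good piece $a-\lambda$, with $\lambda>0$. Its other pieces have size at most $\lambda$, so it contributes at least $\lambda\ln(a/\lambda)$ to $Z$.

Let $\nu$ be the length of $(a-\lambda,a)\cap\bigcup_vW_v$. We claim that $\lambda\ln(a/\lambda)\ge\nu\ln n$.

If $\lambda\le a/n$, this follows from $\nu\le\lambda$. Otherwise, note that only intervals of level $\ell$ can be met. They have length $O(u_\ell/(nh^3))$, and their right endpoints are at least $\delta u_\ell/(2n)$ apart. Thus $\nu=O_\beta(\lambda/h^3)$. Since $\ln(a/\lambda)\ge1$, the claim follows for large $n$.

The sets $W_v$ are disjoint. Summing over items and using (10),
$$Z\ge\ln n\sum_v\int_{W_v}f\ge\big(\mathrm{vc}-o(n^2)\big)\,\omega\ln n.$$
This proves Proposition 4 and Theorem 2. ∎

The reduction uses $\tilde O(\varepsilon^{-2})$ marginals. The exact exponent for $m=\varepsilon^{-a}$ with $0<a<2$ remains open.
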